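\documentclass[reqno,12pt]{article}
\usepackage{a4wide,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}[1]{\noindent\underline{Proof of #1.}\ }
\newcommand{\fin}{\hfill$\square$\medskip}

\title{A short proof of existence and stability for Rayleigh-B\'enard
convective solutions of the Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

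\begin{abstract}
A hard sphere gas under gravity is enclosed between two diffusely reflecting
walls, the lower one being the hotter. We give a short proof of the theorem of
Arkeryd, Esposito, Marra and Nouri on the existence and stability, at small
Knudsen number, of a steady solution close to a convective roll of the
Oberbeck-Boussinesq equations. The proof uses two explicit terms of the steady
expansion, no boundary layers and no time dependent expansion. The force need
not be small, the perturbations need not be prepared, and convergence is
exponential, up to a horizontal translation which is absent for symmetric data.
\end{abstract}

\section{Introduction}

The subject of this paper is the convective motion of a slightly rarefied gas
heated from below.

In this setting the Oberbeck-Boussinesq (O-B) equations were derived from the
Boltzmann equation by Esposito, Lebowitz and Marra \cite{ELM}. Arkeryd,
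Esposito, Marra and Nouri treated the stability of the conducting state in
\cite{AEMN1}. In \cite{AEMN2} they constructed a steady solution near a
convective roll and studied its stability, and in \cite{AEMN3} they added an
exponential rate. The argument of \cite{AEMN2} rests on two expansions of fifth
order, one steady and one time dependent, whose boundary layers solve Milne
problems with a force. The remainder is split into two parts, and its
hydrodynamic moments are estimated one at a time. Here we prove the main theorem
of \cite{AEMN2} without these constructions.

The position is $\bx=(x,z)\in\Omega=\mathbb T\times(-\pi,\pi)$, where
$\mathbb T$ is a circle, the velocity is $v\in\R^3$, and
$\nabla=(\partial_x,0,\partial_z)$. In dimensionless form the problem is
\begin{equation}\label{BE}
\begin{split}
&\partial_tF+\frac1\e\,v\cdot\nabla F-G\,\partial_{v_z}F=\frac1{\e^2}Q(F,F),\\
&F(t,x,\mp\pi,v)=M_\mp(v)\int_{w_z\lessgtr0}|w_z|F(t,x,\mp\pi,w)\,dw,
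\qquad v_z\gtrless0 .
\end{split}
\end{equation}
Here $\e$ is proportional to the Knudsen number, $G>0$, $Q$ is the symmetric
bilinear collision operator with cross section
$\frac12|(v-v_*)\cdot\omega|$, and
\[
M=\frac{e^{-|v|^2/2}}{(2\pi)^{3/2}},\qquad M_-=\sqrt{2\pi}\,M,\qquad
M_+=\frac{1}{2\pi(1-2\pi\e\lambda)^2}\,e^{-\frac{|v|^2}{2(1-2\pi\e\lambda)}} .
\]
The corresponding steady O-B equations are
\begin{equation}\label{OB}
u\cdot\nabla u+\nabla p=\eta\Delta u+GTe_z,\qquad \dv u=0,\qquad
u\cdot\nabla T+\tfrac25Gu_z=\kappa\Delta T,
\end{equation}
with $u=0$ and $T=-\lambda(z+\pi)$ on the walls. The viscosity $\eta$ and the
conductivity $\kappa$ are defined in Section 2. The term $\frac25Gu_z$ only
shifts the Rayleigh number, which is
$(2\pi)^4G(\lambda-\frac25G)/(\eta\kappa)$. Let $\lambda_c$ be the value of
$\lambda$ at which this number is critical, and let the length of $\mathbb T$ be
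the critical wavelength. We call a function \emph{even} if it is invariant under
the reflection which reverses $x$ together with $v_x$, or with $u_x$ in the case
of a fluid field. For $\lambda$ slightly above $\lambda_c$, (\ref{OB}) has two
even roll solutions \cite{Iu1,Iu2}. Let $(u_s,T_s,p_s)$ be either of them, and
put
\[
f_s=M\Big(\rho_s+u_s\cdot v+T_s\frac{|v|^2-3}2\Big),\qquad
\rho_s=(T_s)_\Omega-T_s-Gz ,
\]
where the subscript $\Omega$ denotes the mean over $\Omega$. We write
$f^a(x,z,v)=f(x+a,z,v)$ and use the norms of \cite{AEMN2},
\[
\|f\|_{2,2}^2=\int_{\R^3}\int_\Omega|f|^2M\,d\bx\,dv,\qquad
\|f\|_{\infty,2}^2=\int_{\R^3}\sup_{\bx\in\Omega}|f|^2\,M\,dv .
\]

The proof has three ingredients. The first is a duality argument. We test the
linearized kinetic equation with a function built from the solution of the
\emph{transposed O-B problem linearized at the roll}. All singular terms cancel,
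and the five hydrodynamic moments are controlled together, with a gain of
$\e^{1/2}$ over the energy estimate. This gain replaces the boundary layers.
The second is a resolvent bound, uniform in $\e$. Duality gives it below the
acoustic frequencies. In the acoustic range it holds because a standing sound
wave cannot leave the wall temperature unchanged. The third is a kinetic version
of Ladyzhenskaya's inequality. It bounds the quadratic term uniformly in $\e$,
so that no time dependent expansion is needed.

Several ideas are borrowed. Duality for kinetic boundary problems goes back to
Maslova \cite{Ma}, and the linearized collision operator used below is the
operator $L_J$ of \cite{AEMN2}. Esposito, Guo, Kim and Marra
\cite{EGKM1,EGKM2} introduced elliptic test functions, obtained the steady
limit without boundary layers for small data, and deduced positivity from
stability. The cancellation which gains $\e^{1/2}$ appears in Ouyang and Wu
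\cite{OW}, with test functions from the Stokes and Laplace problems. Our
$L^\infty$ bound is a form of the double iteration of Vidav and Guo
\cite{Vi,Gu}; as in \cite{GJZ}, one reflection suffices on the scale of the mean
free path. For the damping of sound by walls see \cite{DGLM}. The nonlocal term
in the linearized O-B problem below was found at the fluid level by Bella,
Feireisl and Oschmann \cite{BFO}.

Our result is the following.

\begin{theorem}\label{main}
Let $G>0$. There is $\delta_0>0$ such that, for each
$\lambda\in(\lambda_c,(1+\delta_0)\lambda_c]$, there are positive constants
$\e_0,n_0,\sigma,C$ for which the following holds when $0<\e\le\e_0$.

{\rm(i)} Problem {\rm(\ref{BE})} has a positive even steady solution $F_s$ with
\[
\|M^{-1}[F_s-(M+\e f_s)]\|_{2,2}\le C\e^2 .
\]

{\rm(ii)} Let $F_0=F_s+M\Phi_0\ge0$, with $\iint M\Phi_0\,d\bx\,dv=0$ and
\begin{equation}\label{small}
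N_0:=\e^{-1}\|\Phi_0\|_{2,2}+\|\Phi_0\|_{\infty,2}\le n_0 .
\end{equation}
Then {\rm(\ref{BE})} has a global solution $F\ge0$ with initial value $F_0$.
There is $a\in\R$, $|a|\le CN_0$, such that $\Phi(t)=M^{-1}(F(t)-F_s^a)$
satisfies
\begin{equation}\label{decay}
\e^{-1}\|\Phi(t)\|_{2,2}+\|\Phi(t)\|_{\infty,2}\le CN_0\,e^{-\sigma t},
\qquad t\ge0 .
\end{equation}
If $\Phi_0$ is even, then $a=0$.
\end{theorem}

The perturbations admitted in \cite{AEMN2} have zero mass and the form
$\sum_{n=1}^5\e^n\Phi^{(n)}+\e^5p_5$, with $\Phi^{(1)}$ small and all
coefficients bounded in $\|\cdot\|_{\infty,2}$. They satisfy (\ref{small}) for
small $\e$. Also, (\ref{decay}) implies
$\int_0^\infty\|\Phi\|_{2,2}^2dt<\infty$, which is the stability property stated
there.

Two points of the statement in \cite{AEMN2} have to be made precise. First, it
does not mention the translation $a$, which cannot be omitted for general data.
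Indeed, by (\ref{lip}) below, the translate $F_s^{\e^5}$ is a steady solution
different from $F_s$, and it is an admissible initial value with all
$\Phi^{(n)}=0$. Second, $\lambda$ is fixed above $\lambda_c$ before $\e_0$ is
chosen. The construction in \cite{AEMN2} needs this too, since it inverts the
linearized O-B problem at the roll and uses its exponential decay. At
$\lambda=\lambda_c$ there is no roll. Part (i) remains true there (see the final
remark), but we claim neither stability at $\lambda_c$ nor uniformity as
$\lambda\downarrow\lambda_c$.

Section 2 contains the steady estimates and the construction of $F_s$. In
Section 3 we prove decay for the linearized evolution. Section 4 deals with
nonlinear stability and with positivity.

\section{Stationary case}

Constants $C$ depend only on $G$ and $\lambda$, and $\e$ is taken as small as
needed. For functions of $v$ put $\av h=\int hM\,dv$ and
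$|h|_2=\av{|h|^2}^{1/2}$. Let
\[
\Gamma(f,g)=M^{-1}Q(Mf,Mg)=\Gamma_+(f,g)-\Gamma_-(f,g),\qquad
L=-2\Gamma(1,\cdot)=\nu-K,
\]
where $\Gamma_\pm$ are the gain and loss parts, and let $|h|_\nu=|\nu^{1/2}h|_2$.
With $\beta=\frac12(|v|^2-5)$, the kernel of $L$ is spanned by $1,v,\beta$. We
denote by $P$ the orthogonal projection on it, and put $f^\perp=f-Pf$.

We use the following classical facts \cite{CIP}. The operator $L$ is symmetric,
$\av{\bar fLf}\ge C^{-1}|f^\perp|_\nu^2$, $P\Gamma=0$, and
$\nu_0(1+|v|)\le\nu\le C(1+|v|)$ with $\nu_0>0$. After conjugation by $M^{1/2}$,
both $K$ and $\Gamma_+(1,\cdot)$ have explicit kernels, bounded by
\begin{equation}\label{grad}
C|v-v_*|^{-1}e^{-|v-v_*|^2/C},
\end{equation}
which is a function of $v-v_*$ in $L^1\cap L^2$. The Cauchy-Schwarz inequality
and the expansion of $Q(Me^{tf},Me^{tf})=0$ to second order in $t$ give,
respectively,
\begin{equation}\label{bil}
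|\nu^{-1/2}\Gamma_\pm(f,g)|_2\le C(|f|_\nu|g|_2+|f|_2|g|_\nu),\qquad
2\Gamma(Pf,Pg)=L(Pf\,Pg).
\end{equation}

Let $A=v\otimes v-\frac13|v|^2\mathrm{Id}$ and $B=\beta v$. Let
$\hat A=L^{-1}A$ and $\hat B=L^{-1}B$, taken orthogonal to the kernel. These two
functions and their gradients are $O(\nu^{-k}M^{-1/2})$ for every $k$. To see
this, iterate $\hat A=\nu^{-1}(A+K\hat A)$ using (\ref{grad}), and note that the
$v$-gradient of the kernel obeys (\ref{grad}) with an extra factor
$\nu(v)|v-v_*|^{-1}$. Put $\eta=\frac1{10}\av{A:\hat A}$ and
$\kappa=\frac2{15}\av{B\cdot\hat B}$. If $f=p+u\cdot v+\theta\beta$,
$f'=p'+u'\cdot v+\theta'\beta$ and $\dv U=0$, Gaussian integration and isotropy
give
\begin{equation}\label{mom}
\begin{split}
&\av{ff'A}=u\otimes u'+u'\otimes u-\tfrac23(u\cdot u')\mathrm{Id},\qquad
\av{ff'B}=\tfrac52(\theta u'+\theta'u),\\
&v\cdot\nabla(U\cdot v+\Theta\beta)=A:\nabla U+B\cdot\nabla\Theta,\\
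&\av{f\,v\cdot\nabla(\hat A:\nabla U+\hat B\cdot\nabla\Theta)}
=\eta\,u\cdot\Delta U+\tfrac52\kappa\,\theta\Delta\Theta .
\end{split}
\end{equation}

Let $\varrho(z)=1-\e Gz+O(\e^2)$ be the multiple of $e^{-\e Gz}$ with mean one.
The operator $\cT=v\cdot\nabla-\e G\partial_{v_z}$ annihilates $\varrho M$. Let
$n$ be the outer normal, and put
\[
J=\e^{-1}\varrho\,\Gamma,\qquad m=M_\mp/M_-\ \text{ at }z=\mp\pi,\qquad
c_f=\sqrt{2\pi}\,\av{f(v\cdot n)_+}.
\]
For $F=\varrho M(1+\e f)$, problem (\ref{BE}) becomes
\begin{equation}\label{eqf}
\partial_tf+\e^{-1}\cT f+\e^{-2}\varrho Lf=J(f,f),\qquad
f=mc_f+\e^{-1}(m-1)\ \text{ for }v\cdot n<0 .
\end{equation}
Note that $0<m\le2$, $|m-1|\le C\e\nu^2$ and
$\sqrt{2\pi}\av{m(v\cdot n)_-}=1$. We use the \emph{bilinear} pairing
$(f,g)=\int_\Omega\varrho\av{fg}$ and the norms
\[
\|f\|^2=(f,\bar f),\qquad \|f\|_\nu=\|\nu^{1/2}f\|,\qquad
|f|_\partial^2=\int_{\partial\Omega}\av{|v_z||f|^2}.
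\]
The \emph{mass} of $f$ is $(f,1)$. A solution is a function with
$\|f\|_\nu+|f|_\partial<\infty$ (square integrable on bounded time intervals, in
the time dependent case) which satisfies the equation along almost every
characteristic. For such functions Green's formula holds \cite{BP}:
\[
(\cT f,\psi)+(f,\cT\psi)=\int_{\partial\Omega}\varrho\av{f\psi\,v\cdot n}.
\]
Traces are weak limits of interior values, so $\sup|c_f|\le C\|f\|_{\infty,2}$.

\medskip
We next recall what is needed from hydrodynamics. Consider the fields
$W=(u,\theta)\in L^2(\Omega)^4$ with $\dv u=0$ and $u_z=0$ on the walls. The
linearization of (\ref{OB}) is the operator
\begin{align*}
\Lambda W=\big(&\mathbb P[-\eta\Delta u+u_s\cdot\nabla u+u\cdot\nabla u_s
-G\theta e_z],\\
&\tfrac52(-\kappa\Delta\theta+u_s\cdot\nabla\theta+u\cdot\nabla T_s)+Gu_z\big)
\end{align*}
with Dirichlet conditions, where $\mathbb P$ is the Leray projector. Put
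$\cM_bW=(u,\frac52\theta-b\,\theta_\Omega)$. The usual linearized O-B evolution
is $\cM_0\partial_tW+\Lambda W=0$. The following results are due to Iudovich
\cite{Iu1,Iu2,Iu3} (see also \cite{KK}), and they are the hydrodynamic input of
\cite{AEMN2} as well. The component $u_y$, which is absent from these papers,
decouples and is strictly dissipated.
\begin{itemize}
\item[(F1)] At $\lambda=\lambda_c$ and $(u_s,T_s)=(0,-\lambda_c(z+\pi))$, the
operator $\Lambda$, with its last component multiplied by
$G/(\frac52\lambda_c-G)$, is self-adjoint and nonnegative. Its kernel is spanned
by one even and one odd field, both dependent on $x$.
\item[(F2)] For $\lambda$ slightly above $\lambda_c$ the roll is smooth, even
and dependent on $x$, with $u_{s,y}=0$. It tends to the conducting state in $C^1$
as $\lambda\downarrow\lambda_c$. On even fields the spectrum of
$\cM_0^{-1}\Lambda$ lies in the open right half plane.
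\end{itemize}
Because the total mass is conserved, the kinetic equation leads to $\cM=\cM_1$
instead of $\cM_0$. Let $W_x=\partial_x(u_s,T_s)$. The transpose of $\Lambda$
acts on $\Psi=(U,\Theta)$, up to a pressure gradient, by
\begin{align*}
\Lambda'\Psi=\big(&-\eta\Delta U-(\nabla U+\nabla U^t)u_s-\tfrac52T_s\nabla\Theta
+G\Theta e_z,\\
&-\tfrac52(\kappa\Delta\Theta+u_s\cdot\nabla\Theta)-GU_z\big).
\end{align*}

\begin{lemma}\label{fluid}
Let $\delta_0$ be small. For $\re s\ge0$ and any $Y\in L^2(\Omega)^4$ there are
$\Psi=(U,\Theta)\in H^2\cap H^1_0$ and $\Pi\in H^1$ such that $\dv U=0$,
\begin{equation}\label{adj}
s\cM\Psi+\Lambda'\Psi+\Big(\int_\Omega\Psi\cdot\cM W_x\Big)\cM W_x-(\nabla\Pi,0)=Y,
\end{equation}
and $|s|\,\|\Psi\|_{L^2}+\|\Psi\|_{H^2}+\|\Pi\|_{H^1}\le C\|Y\|_{L^2}$.
\end{lemma}

\pf{Lemma \ref{fluid}}
The operators $\cM_b$, $0\le b\le1$, are symmetric and uniformly positive. By
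(F1), at $\lambda_c$ the operator $\cM_b^{-1}\Lambda$ is self-adjoint and
nonnegative for a suitable scalar product. It has compact resolvent and a
one-dimensional kernel in each parity class. Passing to a nearby $\lambda$ adds
a first order operator with small coefficients. So, for $\delta_0$ small and all
$b$, each class contains one simple, hence real, eigenvalue near zero, and the
rest of the spectrum has positive real part.

In the odd class this eigenvalue is zero, because $\Lambda W_x=0$. In the even
class it is continuous in $b$ and positive at $b=0$, by (F2). It never vanishes,
because the kernel of $\Lambda$ does not depend on $b$. Hence it is positive at
$b=1$.

Now add to $\cM^{-1}\Lambda$ the operator $W\mapsto(\int W\cdot\cM W_x)W_x$. The
eigenvalue on the line spanned by $W_x$ becomes positive, and the action on the
quotient by this line does not change. The whole spectrum then has positive real
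part. The projection of (\ref{adj}) on solenoidal fields is the transposed
problem, so it is solvable, with an $L^2$ bound locally uniform in $s$. For large
$|s|$, multiplication by $\bar\Psi$ gives $|s|\|\Psi\|_{L^2}\le C\|Y\|_{L^2}$.
The pressure $\Pi$ and the remaining bounds come from $H^2$ regularity for the
Stokes and Laplace equations \cite{Ga}.
\fin

The only expansion we need is $\phi=\phi_1+\e\phi_2$, where
\begin{align*}
\phi_1&=(T_s)_\Omega+u_s\cdot v+T_s\beta,\\
\phi_2&=\tfrac12(\phi_1^2)^\perp-\hat A:\nabla u_s-\hat B\cdot\nabla T_s
+Gz\,u_s\cdot v+p_s+\tfrac13|u_s|^2+k_\e .
\end{align*}
Since $(\phi_1,1)=O(\e)$, a bounded constant $k_\e$ makes $(\phi,1)=0$. The
errors in (\ref{eqf}) are
\[
g_\e=J(\phi,\phi)-\e^{-1}\cT\phi-\e^{-2}\varrho L\phi,\qquad
r_\e=mc_\phi+\e^{-1}(m-1)-\phi\quad(v\cdot n<0).
\]
Boundary sources $r$ are extended by zero to $v\cdot n>0$. We always require
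that they carry no flux, $\av{r\,v\cdot n}=0$, and we put
$|r|_\infty=\sup\nu^3M^{1/2}|r|$. Then $|r|_\partial\le C|r|_\infty$.

\begin{lemma}\label{exp}
The function $g_\e$ has zero mass, $r_\e$ carries no flux, both are even, and
\[
\|Pg_\e\|+\e\|\nu^{-1/2}g_\e\|_{\infty,2}+|r_\e|_\infty\le C\e .
\]
The same bound holds for their $x$-derivatives.
\end{lemma}

\pf{Lemma \ref{exp}}
By (\ref{bil}) and (\ref{mom}),
$v\cdot\nabla\phi_1+L\phi_2=\Gamma(\phi_1,\phi_1)$. Therefore
\[
g_\e=-(v\cdot\nabla\phi_2-G\partial_{v_z}\phi_1)+\e G\partial_{v_z}\phi_2
+\e^{-1}(\varrho-1)v\cdot\nabla\phi_1+\varrho\,\Gamma(2\phi_1+\e\phi_2,\phi_2).
\]
All terms are bounded, and $P$ annihilates the last two. By (\ref{mom}), the
moments of the first bracket against $1$, $v$ and $\beta$ are
\begin{gather*}
\dv(Gzu_s)-Gu_{s,z},\qquad
u_s\cdot\nabla u_s-\eta\Delta u_s+\nabla p_s-GT_se_z,\\
\tfrac52(u_s\cdot\nabla T_s-\kappa\Delta T_s)+Gu_{s,z},
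\end{gather*}
and they vanish by (\ref{OB}). On the walls
$\phi_1-c_{\phi_1}=\frac12T_s(|v|^2-4)$ and
$m=1+\frac\e2T_s(|v|^2-4)+O(\e^2\nu^4)$, which gives the bound for $r_\e$.
Finally $\av{v_z\phi}=0$ on the walls, which gives the statements on mass and
flux.
\fin

Write $f=\phi+R$. Then (\ref{eqf}) reads
\begin{equation}\label{eqR}
\partial_tR+\cL_0R=g_\e+\cH R+J(R,R),\qquad R=mc_R+r_\e\ \text{ for }v\cdot n<0,
\end{equation}
where
\begin{align*}
\cL_0f&=\e^{-1}\cT f+\e^{-2}L(f-\e\phi_1Pf),\\
\cH f&=\e^{-2}(1-\varrho)Lf+2\e^{-1}\Gamma\big(\phi_1,f^\perp+(\varrho-1)f\big)
+2\varrho\,\Gamma(\phi_2,f).
\end{align*}
To remove the translation mode, put $\phi_x=\partial_x\phi_1$, which is odd and
has zero mass, and define
\[
\cL f=\cL_0f+(f,\phi_x)\phi_x .
\]
The operators $\cL$ and $\cL_0$ agree on even functions. We study, for
$\re s\ge0$, the problem
\begin{equation}\label{lin}
sf+\cL f=g,\qquad f=mc_f+r\ \text{ for }v\cdot n<0 .
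\end{equation}
On the walls we write $f=c_f+j$ for all $v$. Then $\av{j\,v\cdot n}=0$. Sources
are measured by
\[
\|g\|_*=\|Pg\|+\e\|\nu^{-1/2}g\| .
\]

\begin{lemma}[Green inequality]\label{green}
A solution of {\rm(\ref{lin})} satisfies
\[
\re s\,\|f\|^2+\e^{-2}\|f^\perp\|_\nu^2+\e^{-1}|j|_\partial^2
\le C\big(\|f\|^2+\|g\|_*^2+\e^{-1}|r|_\partial^2\big).
\]
\end{lemma}

\pf{Lemma \ref{green}}
Let $\zeta=zv_z/(1+|v|^2)$. The functions $\nu\zeta$ and $\cT\zeta$ are bounded,
and $\zeta\,v\cdot n=\pi v_z^2/(1+|v|^2)$ on both walls. There we have
\begin{align*}
\av{|f|^2v\cdot n}&=\av{|j|^2v\cdot n}
=\av{|v_z||j|^2}-2\av{(v\cdot n)_-|(m-1)c_f+r|^2},\\
\av{\zeta|f|^2v\cdot n}&\ge C^{-1}|c_f|^2-C\av{|v_z||j|^2}.
\end{align*}
The term $\e C^{-1}|c_f|^2$ absorbs the term $C\e^2|c_f|^2$ due to $m-1$, so
\begin{equation}\label{wall}
\av{(1+\e\zeta)|f|^2v\cdot n}\ge\tfrac12\av{|v_z||j|^2}-C\av{|v_z||r|^2}.
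\end{equation}
In $(\cL f,(1+\e\zeta)\bar f)$, the bulk terms other than $\e^{-2}(Lf,\bar f)$
are at most $C\|f\|(\|f\|+\e^{-1}\|f^\perp\|_\nu)$. Hence
\begin{equation}\label{acc}
\re(\cL f,(1+\e\zeta)\bar f)\ge
C^{-1}\big(\e^{-2}\|f^\perp\|_\nu^2+\e^{-1}|j|_\partial^2\big)
-C\big(\|f\|^2+\e^{-1}|r|_\partial^2\big).
\end{equation}
It remains to use
$|(g,(1+\e\zeta)\bar f)|\le C\|g\|_*(\|f\|+\e^{-1}\|f^\perp\|_\nu)$.
\fin

The next lemma says that $Pf$ has one derivative in $L^2$, down to the scale
$\e$. Extend $f$ to the torus $\mathbb T\times\R/4\pi\mathbb Z$ by
$f(x,2\pi-z,v_x,v_y,-v_z)=f(x,z,v)$. Let $\hat f(\xi)$ be the Fourier
coefficients of the extension, and define
\begin{gather*}
[f]^2=\sum_\xi\Big(\frac{1+|\xi|}{1+\e|\xi|}\Big)^2|P\hat f(\xi)|_2^2,\\
D(f)=[f]+\e^{-1}\|f^\perp\|_\nu,\qquad E(f)=\|f\|+\e\|f\|_{\infty,2}.
\end{gather*}
Clearly $\|f\|_\nu\le CD(f)$ and $[f]\le C\e^{-1}\|f\|$.

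\begin{lemma}\label{four}
A solution of {\rm(\ref{lin})} satisfies
\[
[f]\le C\big(\|f\|+\e^{-1}\|f^\perp\|_\nu+\e^{-1/2}|j|_\partial+\|g\|_*\big).
\]
\end{lemma}

\pf{Lemma \ref{four}}
In $\Omega$ we have
\[
(\e s+v\cdot\nabla)f=\e G\partial_{v_z}f-\e^{-1}L(f-\e\phi_1Pf)
-\e(f,\phi_x)\phi_x+\e g .
\]
On the torus the extension solves the reflected equation, with additional Dirac
masses on the walls. Their coefficients are $v_z$ times the jumps of $f$. The
function $c_f$ does not depend on $v$, so only $j$ contributes to these jumps.

Project the equation on the polynomials in $v$ of degree at most three. The
right side gives a function $h$ with
$\|h\|\le C(\|f\|+\e^{-1}\|f^\perp\|_\nu+\|g\|_*)$. The Dirac masses get
coefficients $h_\pm(x,v)$ with $L^2$ norms at most $C|j|_\partial$. A product of
two nonzero polynomials is nonzero, so compactness of the unit spheres gives
$|(\e s+iv\cdot\xi)P\hat f|_2\ge C^{-1}(\e|s|+|\xi|)|P\hat f|_2$. Thus, for
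$\xi\ne0$,
\begin{equation}\label{symb}
|P\hat f(\xi)|_2\le C|\hat f^\perp(\xi)|_2
+C\,\frac{|\hat h(\xi)|_2+|\hat h_+(\xi_x)|_2+|\hat h_-(\xi_x)|_2}{\e|s|+|\xi|}.
\end{equation}
Multiply by $|\xi|/(1+\e|\xi|)$, square and sum. For the wall terms use
$\sum_{\xi_z}(1+\e|\xi_z|)^{-2}\le C\e^{-1}$.
\fin

We come to the main estimate. It is here that the stability of the roll is used.

\begin{proposition}\label{dual}
There is $c_0>0$ such that, if $\re s\ge0$ and $\e|s|\le c_0$, every solution of
{\rm(\ref{lin})} with zero mass satisfies
\[
\|f\|\le C(\|g\|_*+|r|_\partial).
\]
\end{proposition}

\pf{Proposition \ref{dual}}
Write $Pf=p+u\cdot v+\theta\beta$ and $W=(u,\theta)$, and put
\[
\Xi=\|f^\perp\|+|j|_\partial+\|g\|_*+\e(1+|s|)\|f\| .
\]
By Lemma \ref{green},
$\|f^\perp\|+|j|_\partial\le C\e^{1/2}(\|f\|+\|g\|_*)+C|r|_\partial$. So it is
enough to prove $\|f\|\le C\Xi$.

We first eliminate $p$. Choose $U\in H^1_0$ with $\dv U=\overline{p-p_\Omega}$
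and $\|U\|_{H^1}\le C\|p-p_\Omega\|_{L^2}$ (see \cite{Ga}). Test (\ref{lin})
with $\e\,U\cdot v$. The collision and wall terms vanish, and
\[
\av{f\,v\cdot\nabla(U\cdot v)}=p\dv U+\av{f^\perp A}:\nabla U .
\]
All other terms are at most $C\Xi\|U\|_{H^1}$, so
$\|p-p_\Omega\|_{L^2}\le C\Xi$. Since $\av f=p-\theta$ and the mass is zero,
$|p_\Omega-\theta_\Omega|\le C\e\|f\|$. Therefore
\begin{equation}\label{fW}
\|f-f_W\|\le C\Xi,\qquad f_W:=\theta_\Omega+u\cdot v+\theta\beta .
\end{equation}

Now let $(U,\Theta)$ and $\Pi$ solve (\ref{adj}) with $Y=\bar W$. Test
(\ref{lin}) with $\psi=\psi_0+\e\psi_1$, where
\[
\psi_0=U\cdot v+\Theta\beta,\qquad
\psi_1=\hat A:\nabla U+\hat B\cdot\nabla\Theta+\Pi .
\]
We have $L\psi=\e\,v\cdot\nabla\psi_0$. Thus the terms
$\pm\e^{-1}(f,v\cdot\nabla\psi_0)$, which come from collisions and from
transport, cancel. On the walls $\psi_0=0$ and $\av{v_z\psi_1}=0$, so $c_f$ drops
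out. What remains is the identity
\begin{multline*}
s(f,\psi)+(f,G\partial_{v_z}\psi_0-\cT\psi_1)-(\phi_1Pf,v\cdot\nabla\psi_0)
+(f,\phi_x)(\phi_x,\psi)\\
=(g,\psi)-\int_{\partial\Omega}\varrho\av{j\psi_1v\cdot n}.
\end{multline*}
By Lemma \ref{fluid} and the trace theorem, the right side is at most
$C\Xi\|W\|_{L^2}$. On the left, replace $f$ and $Pf$ by $f_W$, $\psi$ by
$\psi_0$, $\cT$ by $v\cdot\nabla$, and $\varrho$ by $1$. By (\ref{fW}) and Lemma
\ref{fluid}, including its bound for $|s|\|\Psi\|_{L^2}$, the error is again at
most $C\Xi\|W\|_{L^2}$.

The new left side is computed from (\ref{mom}), from $\int_\Omega U_z=0$, and
from
\[
\av{f_W\psi_0}=u\cdot U+(\tfrac52\theta-\theta_\Omega)\Theta,\qquad
\av{f_W\partial_{v_z}\psi_0}=(\theta_\Omega-\theta)U_z+u_z\Theta .
\]
It is the integral of the product of $W$ with the left side of (\ref{adj}),
that is, $\|W\|_{L^2}^2$. Hence $\|W\|_{L^2}\le C\Xi$, and (\ref{fW}) concludes
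the proof.
\fin

For the $L^\infty$ bound, take $s\ge0$ real and write (\ref{lin}) as
\begin{equation}\label{micro}
(\e^2s+\e\cT+\nu)f=h,\qquad
h=Kf+\e L(\phi_1Pf)-\e^2(f,\phi_x)\phi_x+\e^2g .
\end{equation}
The backward characteristic from $(\bx,v)$ is
\[
\bx_\tau=\bx-\e\tau(v_x,v_z)-\tfrac12\e^3G\tau^2e_z,\qquad
v_\tau=v+\e^2G\tau e_z .
\]
It reaches a wall at a finite time $\tau_b$, and until then
$|v_\tau|^2-|v|^2=O(\e)$. With
$\ell(\tau)=\int_0^\tau(\e^2s+\nu(v_{\tau'}))\,d\tau'\ge\nu_0\tau$, we have
\begin{equation}\label{duh}
f(\bx,v)=e^{-\ell(\tau_b)}(mc_f+r)(\bx_{\tau_b},v_{\tau_b})
+\int_0^{\tau_b}e^{-\ell(\tau)}h(\bx_\tau,v_\tau)\,d\tau .
\end{equation}

We make two observations. First, $v_\tau$ does not depend on $\bx$. So a source
bounded by $h^\sharp(v)$ contributes at most
$w(v)=\int_0^\infty e^{-\ell}h^\sharp(v_\tau)d\tau$, which solves
$(\e^2s+\nu)w-\e^2G\partial_{v_z}w=h^\sharp$. Multiply this equation by $wM$
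and integrate, first for bounded $h^\sharp$. The force term is
$O(\e^2)|w|_\nu^2$, so
\begin{equation}\label{maj}
\e^2s|w|_2^2+\tfrac12|w|_\nu^2\le\av{h^\sharp w},\qquad\text{hence}\qquad
|w|_\nu\le2|\nu^{-1/2}h^\sharp|_2 .
\end{equation}
Second, for an outgoing velocity at a wall, $\tau_b$ does not depend on $x$ and
tends to infinity as $\e\to0$. By dominated convergence,
\begin{equation}\label{alpha}
\alpha_\e:=\max_{z=\pm\pi}\av{e^{-\nu_0\tau_b}(v\cdot n)_+}\to0 .
\end{equation}

\begin{lemma}\label{sup}
Let $s\ge0$, and let $f$ solve {\rm(\ref{lin})} with
$y:=\|\nu^{1/2}f\|_{\infty,2}<\infty$. Then
\[
y\le C(\e^{-1}\|f\|+d),\qquad d:=\e^2\|\nu^{-1/2}g\|_{\infty,2}+|r|_\infty .
\]
\end{lemma}

\pf{Lemma \ref{sup}}
Put $b(\bx)=|f(\bx,\cdot)|_2$ and $k=\sup b+\sup|c_f|$, and let $N\ge1$. By
(\ref{grad}), $|Kf|\le C_Nb$ for $|v|\le N$. Also by (\ref{grad}), the part of
$\nu^{-1/2}Kf$ where $|v|>N$ has $\|\cdot\|_{\infty,2}$ norm at most
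$CN^{-1/2}y$. Apply (\ref{maj}) to this part and to the other terms of $h$, and
include the contribution of $r$ in $w$. Then (\ref{duh}) gives
\begin{equation}\label{split}
|f|\le w(v)+C_NI+2e^{-\nu_0\tau_b}\sup|c_f|,\qquad
I=\int_0^{\tau_b}e^{-\nu_0\tau}b(\bx_\tau)\,d\tau,
\end{equation}
with $|w|_\nu\le C(d+(\e+N^{-1/2})y)$. Since $I\le Ck$, a first choice of $N$
gives $y\le C(d+k)$.

If $v$ has the distribution $M\,dv$, then $\bx_\tau$ has a density bounded by
$C(1+(\e\tau)^{-2})$. The Minkowski and H\"older inequalities give, for every
$\bx\in\overline\Omega$,
\[
|I(\bx,\cdot)|_2\le C\|b\|_{L^4}\int_0^\infty e^{-\nu_0\tau}
\big(1+(\e\tau)^{-1/2}\big)d\tau\le C(\e^{-1}\|f\|\,k)^{1/2}.
\]
Insert (\ref{split}) in the definition of $c_f$. By (\ref{alpha}) the last term
can be absorbed, so $\sup|c_f|\le C|w|_2+C_N\sup|I|_2$. By (\ref{split}),
$\sup b$ obeys the same bound. Thus
\[
k\le Cd+C(\e+N^{-1/2})(d+k)+C_N(\e^{-1}\|f\|\,k)^{1/2}.
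\]
A second choice of $N$ gives $k\le C(d+\e^{-1}\|f\|)$.
\fin

We collect these estimates in the norms
\[
\|f\|_X=D(f)+\e\|\nu^{1/2}f\|_{\infty,2},\qquad
\|g\|_Z=\|g\|_*+\e^3\|\nu^{-1/2}g\|_{\infty,2}.
\]

\begin{lemma}\label{solve}
Let $g$ have zero mass, and let $\|g\|_Z$ and $|r|_\infty$ be finite. Then
{\rm(\ref{lin})} with $s=0$ has exactly one solution of zero mass, and
\begin{equation}\label{XZ}
\|f\|_X\le C\big(\|g\|_Z+\e^{-1/2}|r|_\infty\big).
\end{equation}
\end{lemma}

\pf{Lemma \ref{solve}}
We first solve the problem for large real $s$, depending on $\e$. If $h$ and
$c_f$ are regarded as given, (\ref{duh}) defines $f$. Green's formula bounds it
in $L^2$, together with its traces, and (\ref{maj}) bounds it in
$\|\cdot\|_{\infty,2}$. The requirement that $c_f$ be the outgoing flux of this
function is a linear equation $c_f=\mathcal Kc_f+c^0$. The operator $\mathcal K$
is an average of translations in $x$, with norm at most $C\alpha_\e$ in $L^2$ and
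in $L^\infty$, so this equation is solvable. For $r=0$ the resulting map
$h\mapsto f$ has norm tending to zero as $s\to\infty$, both for $\|\cdot\|$ and
for $\|\cdot\|_{\infty,2}$. The part of $h$ in (\ref{micro}) which depends on $f$
is bounded in both norms. So a Neumann series solves (\ref{lin}). Green's formula
and (\ref{maj}) also show that $\|f\|_X<\infty$. The mass is zero, since
$s(f,1)=(g,1)$.

For every real $s\ge0$, a solution of zero mass and finite norm satisfies
(\ref{XZ}). Indeed, $\|f\|$ is bounded by Lemma \ref{green} if $s$ exceeds a
fixed constant, and by Proposition \ref{dual} otherwise. Lemmas \ref{green},
\ref{four} and \ref{sup} then give the rest. Since $\|f\|_Z\le C\|f\|_X$, we can
lower $s$ to zero in steps of fixed length, by Neumann series. Uniqueness follows
from Proposition \ref{dual}.
\fin

\begin{lemma}\label{nonlin}
For all $f$ and $g$,
\begin{equation}\label{lady}
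\|J(f,g)\|_*\le C\big(E(f)D(g)+D(f)E(g)\big),\qquad \|\cH f\|_*\le C\e D(f).
\end{equation}
Moreover $\|J(f,g)\|_Z\le C\|f\|_X\|g\|_X$ and $\|\cH f\|_Z\le C\e\|f\|_X$.
\end{lemma}

\pf{Lemma \ref{nonlin}}
On the torus, split each coefficient of $Pf$ as $f_1+f_2$, where $f_1$ contains
the frequencies $|\xi|\le1/\e$. Then
\[
\|f_1\|_{H^1}\le C[f],\qquad \|f_2\|_{L^2}\le C\e[f],\qquad
\|f_1\|_{L^\infty}\le C\e^{-1}\|f\| .
\]
The last bound implies $\|f_2\|_{L^\infty}\le C\e^{-1}E(f)$. We apply
Ladyzhenskaya's inequality $\|f_1\|_{L^4}^2\le C\|f_1\|_{L^2}\|f_1\|_{H^1}$ and
the inequality $\|f_2\|_{L^4}^2\le\|f_2\|_{L^2}\|f_2\|_{L^\infty}$, and obtain
\[
\big\|\,|Pf|_2\big\|_{L^4(\Omega)}^2\le CE(f)[f].
\]
The first bound in (\ref{lady}) now follows from (\ref{bil}), from $PJ=0$, and
from
\[
|f|_\nu|g|_2\le C\big(|Pf|_2|Pg|_2+|f^\perp|_\nu|g|_2+|f|_2|g^\perp|_2\big).
\]
Next, $P\cH=0$ and $\varrho-1=O(\e)$, so
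$\|\cH f\|_*\le C(\|f^\perp\|_\nu+\e\|f\|_\nu)$. For the $\|\cdot\|_{\infty,2}$
norms, apply (\ref{bil}) to $\sup_\Omega|f|$ and $\sup_\Omega|g|$.
\fin

\begin{theorem}\label{steady}
Equation {\rm(\ref{eqR})} has an even steady solution $R$ of zero mass, with
\begin{equation}\label{Rb}
\|R\|_X\le C\e^{1/2},\qquad \|R\|\le C\e .
\end{equation}
For $0<|a|\le1$, the function $f_*=\phi+R$ and its difference quotient
$d_a=(f_*^a-f_*)/a$ satisfy
\begin{equation}\label{lip}
\|d_a\|_X\le C,\qquad E(d_a-\phi_x)\le C(\e^{1/2}+|a|).
\end{equation}
\end{theorem}

\pf{Theorem \ref{steady}}
Map $R$ to the solution of (\ref{lin}) with $s=0$, $g=g_\e+\cH R+J(R,R)$ and
$r=r_\e$. This map preserves the real even functions of zero mass. By Lemmas
\ref{exp}, \ref{solve} and \ref{nonlin}, it is a contraction of a ball
$\|R\|_X\le C\e^{1/2}$ of such functions. The fixed point is even, so
$\cL R=\cL_0R$ and (\ref{eqR}) holds. For this $R$ we have
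$\|g\|_*+|r|_\partial\le C\e$. Proposition \ref{dual} therefore gives
$\|R\|\le C\e$.

The equation for $R^a$ is (\ref{eqR}) with $\phi$ replaced by $\phi^a$. Hence
$R'=R^a-R$ solves
\[
\cL R'=g_\e^a-g_\e+\cH R'+J(R^a+R,R')+2J(\phi^a-\phi,R^a)
+(R,\phi_x^{-a}-\phi_x)\phi_x,
\]
with boundary source $r_\e^a-r_\e$. The reflected coefficients of $\phi_1$ and of
its $x$-derivatives are Lipschitz, because $u_{s,z}=0$ on the walls. Together
with $[f]\le C\e^{-1}\|f\|$, this gives $\|\phi^a-\phi\|_X\le C|a|$. By
(\ref{XZ}), $\|R'\|_X\le C\e^{1/2}(|a|+\|R'\|_X)$. So
$\|R'\|_X\le C\e^{1/2}|a|$, and (\ref{lip}) follows.
\fin

Set $F_s=\varrho M(1+\e f_*)$. Since $f_s=M(\phi_1-Gz)$, the second bound in
(\ref{Rb}) is the estimate of Theorem \ref{main}(i). Positivity is proved in
Section 4.

\section{Stability: the linear problem}

In this section the boundary condition is always $f=mc_f$ for $v\cdot n<0$. By
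(\ref{acc}), $\cL+C$ is accretive for the scalar product with weight $1+\e\zeta$.
Its domain is dense, and the proof of Lemma \ref{solve} shows that $s+\cL$ is onto
$L^2$ for large $s$. So $-\cL$ generates a semigroup $S(t)$ with
$\|S(t)\|\le Ce^{Ct}$. This semigroup preserves parity and mass. We first extend
Proposition \ref{dual} to the acoustic frequencies.

\begin{lemma}\label{res}
On functions of zero mass, $(s+\cL)^{-1}$ exists for $\re s\ge0$, and its norm in
$L^2$ is at most $C$.
\end{lemma}

\pf{Lemma \ref{res}}
The resolvent exists for large real $s$, so it is enough to prove the a priori
bound $\|f\|\le C\|g\|$ for (\ref{lin}). Suppose that it fails. By Proposition
\ref{dual} there is then a sequence of solutions with
\[
\e\to0,\qquad \re s\ge0,\qquad \e|s|\ge c_0,\qquad \|f\|=1,\qquad \|g\|\to0 .
\]
By Lemmas \ref{green} and \ref{four}, $D(f)$ is bounded and $|j|_\partial\to0$.
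The frequencies $|\xi|>N$ of $Pf$ have norm at most $C(N^{-1}+\e)$. So a
subsequence converges strongly in $L^2$ to a function
$f_\infty=p+u\cdot v+\theta\beta$ of norm one. For $\psi$ smooth in $\bx$ and
polynomial in $v$, Green's formula gives
\begin{equation}\label{weak}
\e s(f,\psi)-(f,v\cdot\nabla\psi)
+\int_{\partial\Omega}\varrho\,c_f\av{\psi\,v\cdot n}=O(\|L\psi\|)+o(1).
\end{equation}
If $\e|s|$ is unbounded, divide by $\e s$ and take $\psi$ with compact support in
$\Omega$. This gives $f_\infty=0$, a contradiction. So we may assume
$\e s\to k\ne0$.

Taking $\psi=\chi v$ and $\psi=\chi\beta$, with $\chi\in C_c^\infty(\Omega)$, we
find $ku=-\nabla p$ and $p=\frac52\theta$. Next take $\psi=\chi$, with
$\chi\in C^\infty(\overline\Omega)$. The wall term vanishes, and
$k\int(p-\theta)\chi=\int u\cdot\nabla\chi$. Hence
\[
\Delta p=\tfrac35k^2p\ \text{ in }\Omega,\qquad
\partial_zp=0\ \text{ on the walls}.
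\]
Finally take $\psi=\chi B_z$, with $\chi\in C^\infty(\overline\Omega)$. The wall
term vanishes because $\av{v_zB_z}=0$, and the first term of (\ref{weak}) tends to
zero. We obtain $|\int\theta\,\partial_z\chi|\le C\|\chi\|_{L^2}$ for all such
$\chi$. This forces $\theta=0$, hence $p=0$, on the walls.

Each Fourier mode of $p$ in $x$ thus solves a second order ordinary differential
equation with zero Cauchy data. So $p$, $\theta$ and $u$ vanish, which is again a
contradiction.
\fin

For functions on a time interval $[0,t_1]$, $t_1\ge1$, put
\begin{align*}
\{h\}^2&=\sup_{0\le t\le t_1-\e^2}\ \e^{-2}\int_t^{t+\e^2}\|h\|_{\infty,2}^2\,dt',\\
\|f\|_\cX&=\sup_tE(f)+\|D(f)\|_{L^2(0,t_1)}+\e\{\nu^{1/2}f\},\\
\|g\|_\cZ&=\big\|\,\|g\|_*\big\|_{L^2(0,t_1)}+\e^3\{\nu^{-1/2}g\}.
\end{align*}
Constants which may also depend on $t_1$ are denoted by $C_1$. For time
independent functions, $\|f\|_\cX\le C_1\|f\|_X$ and $\|g\|_\cZ\le C_1\|g\|_Z$.
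By (\ref{lady}) and (\ref{bil}), applied at each time,
\begin{equation}\label{Jt}
\|J(f,g)\|_\cZ\le C\|f\|_\cX\|g\|_\cX,\qquad \|\cH f\|_\cZ\le C\e\|f\|_\cX .
\end{equation}

\begin{lemma}\label{local}
If $E(f_0)+\|g\|_\cZ<\infty$, the problem $\partial_tf+\cL f=g$, $f(0)=f_0$, has a
unique solution, and
\begin{align}
\sup_t\|f\|_{\infty,2}+\{\nu^{1/2}f\}&\le C\big(\|f_0\|_{\infty,2}
+\e^{-1}\sup_t\|f\|+\e^2\{\nu^{-1/2}g\}\big),\label{supt}\\
\|f\|_\cX&\le C_1\big(E(f_0)+\|g\|_\cZ\big).\label{loc}
\end{align}
The same holds with $\cL_0$ in place of $\cL$.
\end{lemma}

\pf{Lemma \ref{local}}
The term $(f,\phi_x)\phi_x$ is treated as a bounded perturbation throughout, so
the two cases are alike. In (\ref{duh}) the terms are now evaluated at time
$t-\e^2\tau$, and a characteristic may end at time zero. The majorant $w(t,v)$
solves
\[
\e^2\partial_tw+\nu w-\e^2G\partial_{v_z}w=h^\sharp,\qquad w(0)=\sup_\Omega|f_0| .
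\]
As in (\ref{maj}), $\e^2\frac d{dt}|w|_2^2+|w|_\nu^2\le C|\nu^{-1/2}h^\sharp|_2^2$.
Since $\nu\ge\nu_0$, summation over time intervals of length $\e^2$ gives
\[
\sup_t|w|_2+\{\nu^{1/2}w\}\le C\big(\|f_0\|_{\infty,2}+\{\nu^{-1/2}h^\sharp\}\big),
\]
with $C$ independent of $t_1$. Use this bound in place of (\ref{maj}). The
iteration in the proof of Lemma \ref{solve}, applied to $e^{-st}f$ with $s$ large,
produces a solution for which the left side $y$ of (\ref{supt}) is finite. The
proof of Lemma \ref{sup}, with this $y$ and with the suprema of $b$, $c_f$ and
$\|f\|$ taken also over time, gives (\ref{supt}).

Inequality (\ref{acc}) and Gronwall's lemma give uniqueness and
\[
\sup_t\|f\|^2+\int_0^{t_1}\big(\e^{-2}\|f^\perp\|_\nu^2+\e^{-1}|j|_\partial^2\big)dt
\le C_1\Big(\|f_0\|^2+\int_0^{t_1}\|g\|_*^2\,dt\Big).
\]
To bound $[f]$, extend $f$ by zero outside $[0,t_1]$ and take the Fourier
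transform in time. Then (\ref{symb}) holds with $s=i\omega$, and with the
additional term $\e(|\hat f(0,\xi)|_2+|\hat f(t_1,\xi)|_2)$ in the numerator.
Since
\[
\frac{|\xi|^2}{(1+\e|\xi|)^2}\int_\R\frac{\e^2\,d\omega}{(\e|\omega|+|\xi|)^2}
=\frac{2\e|\xi|}{(1+\e|\xi|)^2}\le1,
\]
this term contributes at most $C\sup_t\|f\|^2$ to $\int[f]^2dt$. The other terms
are summed as in Lemma \ref{four}. This proves (\ref{loc}).
\fin

\begin{theorem}\label{semi}
There is $\sigma_1>0$, independent of $\e$, such that for $f_0$ of zero mass
\[
E(S(t)f_0)\le Ce^{-\sigma_1t}E(f_0).
\]
\end{theorem}

\pf{Theorem \ref{semi}}
We use the Gearhart-Pr\"uss theorem \cite[Theorem V.1.11]{EN} in the following
quantitative form \cite{HS}. Suppose that a semigroup on a Hilbert space is
bounded by $Ne^{Nt}$, and that the resolvent of its generator exists and is
bounded by $N$ on $\re s\ge0$. Then the semigroup is bounded by
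$N'e^{-\sigma_1t}$, where $N'$ and $\sigma_1>0$ depend only on $N$.

By Lemma \ref{res} we get $\|S(t)f_0\|\le Ce^{-\sigma_1t}\|f_0\|$. Now apply
(\ref{supt}) to $f=e^{\sigma_1t}S(t)f_0$. Its source is $g=\sigma_1f$, which is
absorbed by the left side because of the factor $\e^2$.
\fin

\section{Stability: the remainder}

Write $F=F_s+\e\varrho Mq$. By (\ref{eqR}) the perturbation solves
\begin{equation}\label{eqq}
\partial_tq+\cL_0q=\cH q+J(2R+q,q),\qquad q=mc_q\ \text{ for }v\cdot n<0 .
\end{equation}
The quantity $E(q(0))$ is comparable to $N_0$ in (\ref{small}), uniformly in $\e$.
We show that in a fixed time the distance to the translates of $F_s$ is halved.

\begin{lemma}\label{step}
There are $t_1\ge1$ and $n_1>0$, independent of $\e$, with the following
property. If $q_0$ is real, has zero mass, and $E_0:=E(q_0)\le n_1$, then
{\rm(\ref{eqq})} has a solution on $[0,t_1]$ with $q(0)=q_0$ and
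$\|q\|_\cX\le C_1E_0$. Moreover, for some $a$ with $|a|\le CE_0$,
\[
E\big(f_*+q(t_1)-f_*^a\big)\le\tfrac12E_0 .
\]
If $q_0$ is even, then $q$ is even and $a=0$.
\end{lemma}

\pf{Lemma \ref{step}}
We may assume $E_0>0$. Let $f(t)=S(t)q_0$. By Theorem \ref{semi} we can fix $t_1$
so that $E(f(t_1))\le\frac14E_0$ for all $q_0$ and $\e$. By (\ref{loc}),
(\ref{Jt}) and (\ref{Rb}), the contraction principle in $\cX$ solves (\ref{eqq})
when $\e$ and $n_1$ are small. The solution satisfies $\|q\|_\cX\le C_1E_0$, has
zero mass, and is even if $q_0$ is.

Put $b(t)=\int_0^t(f,\phi_x)\,dt'$ and $a=b(t_1)$. Then $|b|+|b'|\le CE_0$, and
$b=0$ for even data. Let $d=d_a$ be the quotient in (\ref{lip}); if $a=0$, take
$d=d_{E_0}$. In both cases $ad=f_*^a-f_*$. Every translate of $F_s$ is steady, so
$f_*^{a'}-f_*$ is a steady solution of (\ref{eqq}) for every $a'$. Dividing that
equation by $a'$, and using Lemma \ref{nonlin} and Theorem \ref{steady}, we find
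\[
\|\cL_0d\|_Z+E(d-\phi_x)\le C(\e^{1/2}+E_0).
\]
Since $\partial_tf+\cL_0f=-b'\phi_x$, the function $y=q-f-b\,d$ solves
\[
\partial_ty+\cL_0y=\cH q+J(2R+q,q)+b'(\phi_x-d)-b\,\cL_0d,\qquad y(0)=0,
\]
with the homogeneous boundary condition. By (\ref{loc}),
$\|y\|_\cX\le C_1(\e^{1/2}+E_0)E_0$. This is at most $\frac14E_0$ for $\e$ and
$n_1$ small. Finally, $f_*+q(t_1)-f_*^a=f(t_1)+y(t_1)$.
\fin

\begin{lemma}\label{pos}
In Lemma {\rm\ref{step}}, with $n_1$ small enough, $F(0)\ge0$ implies $F\ge0$ on
$[0,t_1]$.
\end{lemma}

\pf{Lemma \ref{pos}}
Let $f=f_*+q$, and let $H$ be the negative part of $1+\e f$. We have
$\e\|f\|_{\infty,2}\le C_1(\e^{1/2}+n_1)$, so the collision frequency associated
with $F$ lies between $\nu/2$ and $2\nu$. Along characteristics,
\[
\e^2\partial_tH+\e\cT H+\tfrac12\nu H\le C\,\Gamma_+(1+\e|f|,H),\qquad
H\le mc_H\ \text{ for }v\cdot n<0 .
\]
Multiply by $(1+\e\zeta)H$ and integrate. The wall term can only decrease if the
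incoming values are raised to $mc_H$, so it is nonnegative by (\ref{wall}). By
(\ref{grad}) and (\ref{bil}), the gain term is at most
\[
C\|H\|^2+C\e\|f\|_{\infty,2}\|H\|_\nu^2
+C\e\|\nu^{1/2}f\|_{\infty,2}\|H\|\,\|H\|_\nu .
\]
After absorbing $\|H\|_\nu^2$ we get
\[
\e^2\frac d{dt}(H,(1+\e\zeta)H)\le C\big(1+\|\nu^{1/2}f\|_{\infty,2}^2\big)\|H\|^2 .
\]
The coefficient is integrable on $[0,t_1]$ and $H(0)=0$. Hence $H=0$.
\fin

\pf{Theorem \ref{main}}
Choose $n_0$ so that (\ref{small}) implies $E(q(0))\le n_1$. Problem (\ref{BE})
and all our norms are invariant under translations in $x$. We can therefore apply
Lemmas \ref{step} and \ref{pos} repeatedly, each time around the new translate of
$F_s$. This gives a global solution $F=\varrho M(1+\e f)\ge0$ and shifts $a_k$,
with $a_0=0$, such that
\[
|a_{k+1}-a_k|+\sup_{kt_1\le t\le(k+1)t_1}E\big(f(t)-f_*^{a_k}\big)\le C_12^{-k}N_0 .
\]
The shifts converge to some $a$ with $|a|\le CN_0$, and they all vanish for even
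data. By (\ref{lip}), $E(f_*^{a_k}-f_*^a)\le C_12^{-k}N_0$. This proves (ii),
with $\sigma=(\log2)/t_1$.

It remains to show that $F_s$ is positive. Take
\[
F_0=k\varrho M\big(1+\e\phi_1+\tfrac12\e^2\phi_1^2\big)>0,
\]
where the constant $k=1+O(\e^2)$ is chosen so that $F_0$ and $F_s$ have the same
mass. This function is even, and $N_0\le C\e^{1/2}$ by (\ref{Rb}). By (ii), $F_s$
is the limit of the nonnegative functions $F(t)$, so $F_s\ge0$. Its incoming
values are $\varrho Mm(1+\e c_{f_*})$, and they are positive because
$\e|c_{f_*}|\le C\e^{1/2}$. Every backward characteristic reaches a wall in finite
time, and the gain term is nonnegative. Hence $F_s>0$ almost everywhere.
\fin

\noindent{\bf Remark.} At $\lambda=\lambda_c$, replace the roll by the conducting
state and work with functions independent of $x$. Then $\phi_x=0$, and by (F1)
Lemma \ref{fluid} holds in this class. The rest of the proof is unchanged. It
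gives Theorem \ref{main}(i) at the endpoint, together with stability under
perturbations independent of $x$.

\end{document}
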